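# The exact range of see-saw neutrino mixing, after CHORUS and NOMAD

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis, Lopez and Nanopoulos predicted $\nu_\mu$–$\nu_\tau$ oscillations by supplementing the GUT see-saw with the ansatz $\theta_{\mu\tau}^2=m_2/m_3$. We determine the mixing that the see-saw can actually produce, allowing arbitrary textures and phases. For given Dirac and Majorana masses, the possible flavour contents of a mass eigenstate form a polygon, defined by four linear inequalities for three singlets and by one inequality for more. This is exact at tree level and covers flipped $SU(5)$. For the mass spectrum of those authors, $\sin^2\theta_{\mu\tau}$ takes every value from zero to about $2(1-M_2/M_3)m_2/m_3$ and no other, while their ansatz for $\theta_{e\mu}$ cannot come from the Majorana sector. We also find the complete range of $\theta_{\mu\tau}$ for arbitrary spectra in the limit of strong Dirac hierarchy, and optimal phase-independent bounds on the heavy masses in terms of two measured eigenstates.

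## 1. Introduction

The CERN short-baseline programme found no $\nu_\tau$ appearance. At large $\Delta m^2$, NOMAD [1] obtained $\sin^22\theta_{\mu\tau}<3.3\times10^{-4}$ and CHORUS [2] obtained $4.4\times10^{-4}$. Oscillations appeared instead at $\Delta m^2\simeq2.5\times10^{-3}\,{\rm eV}^2$, with large mixing [3]. Ellis, Lopez and Nanopoulos (ELN) [4] had expected a signal at CERN. They combined a see-saw [5] with up-quark Dirac masses and the ansätze

$$\theta_{e\mu}=(m_1/m_2)^{1/4},\qquad \theta_{\mu\tau}=(m_2/m_3)^{1/2}.\tag{1}$$

Their spectrum is now excluded, but the question behind (1) arises in every unified model. Once the Dirac and Majorana masses are given, which mixing is possible?

For two families, Smirnov [6] computed the see-saw angle for real matrices and Tanimoto [7] included phases. The two-family cases of our results are implicit in their formulae. For three families, Akhmedov, Frigerio and Smirnov [8] reconstructed the heavy spectrum to leading order in the Dirac hierarchy, treating the generic case and each level crossing separately. This approach underlies the study of compact heavy spectra [9] and current $SO(10)$-inspired analyses [10]. Rigorous inequalities have been obtained for light mass ratios [11], and for the light–heavy mass gap and mixing [12]. We know of no necessary and sufficient conditions on the mixing among three light families at given Dirac and Majorana masses.

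We give such conditions here. Section 3 finds all possible flavour contents of one eigenstate. Section 4 replaces (1) by sharp relations between angles and masses. Section 5 treats two eigenstates together, which is what present data require, and Sec. 6 applies the results to flipped $SU(5)$.

## 2. Review of the see-saw in the Dirac basis

Consider three active neutrinos and $N\ge3$ singlets, with mass matrix

$$\mathcal M=\begin{pmatrix}0&m_D\\ m_D^T&M\end{pmatrix}.$$

We choose bases in which $m_D=(D,\,0)$, with $D={\rm diag}(d_1,d_2,d_3)$ and $0<d_1<d_2<d_3$. The matrix $M$ is complex symmetric, with singular values $0<M_1\le\dots\le M_N$, and is otherwise arbitrary. We work at tree level, with all parameters taken at one scale.

A state of mass $m>0$, with active part $u$ and singlet part $x$, obeys

$$m_D\bar x=m\,u,\qquad m_D^T\bar u+M\bar x=m\,x.\tag{2}$$

Its *flavour content* is $w_\alpha=|u_\alpha|^2/\|u\|^2$. Dropping the term $mx$ gives the see-saw formula

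$$m_\nu=DSD=\sum_i m_i\,u_iu_i^T,\tag{3}$$

where $S$ is the upper $3\times3$ block of $-M^{-1}$, the $u_i$ are orthonormal and $m_1\le m_2\le m_3$. The operator norm of $S$ satisfies $\|S\|\le1/M_1$.

The observed mixing matrix is $U=V_L^\dagger(u_1,u_2,u_3)$, where $V_L$ relates the Dirac basis to the charged-lepton basis. We bound the second factor, which is the part generated by the see-saw. If $V_L=1$, then $\alpha=1,2,3$ means $e,\mu,\tau$, and the short-baseline amplitude of the heaviest state is $\sin^22\theta_{\mu\tau}=4w_2w_3$. In general, let $\theta_L$ be the angle between $\nu_\tau$ and the third Dirac direction. The angle between $\nu_3$ and $\nu_\tau$ then differs from $\arccos\sqrt{w_3}$ by at most $\theta_L$.

## 3. The flavour content of a mass eigenstate

Define

$$\kappa_\alpha=\frac{d_\alpha^2}{m}-m,\qquad \langle f(\kappa)\rangle=\sum_{\alpha=1}^3\frac{w_\alpha}{d_\alpha^2}\,f(\kappa_\alpha).$$

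Here $\kappa_\alpha$ is the singlet mass that would give family $\alpha$ the mass $m$ in the absence of mixing.

**Result 1.** *Fix $D$, the $M_k$, and a mass $0<m<\min(d_1,M_1)$. For $N=3$, some $M$ gives an eigenstate of mass $m$ and flavour content $w$ if and only if*

$$\langle(\kappa-M_1)(\kappa+M_2)\rangle\ge0,\tag{4a}$$

$$\langle(\kappa-M_3)(\kappa+M_2)\rangle\le0,\tag{4b}$$

$$\langle(\kappa-M_1)(\kappa-M_2)\rangle\ge0,\qquad\langle(\kappa-M_2)(\kappa-M_3)\rangle\ge0.\tag{4c}$$

*For $N>3$, condition (4a) alone is necessary and sufficient. The same statements hold for the see-saw formula (3), with $\kappa_\alpha=d_\alpha^2/m$.*

These inequalities are linear in $w$, so the allowed region is a convex polygon. The proof rests on the following lemma.

**Lemma.** *Let $x,y\in\mathbb C^N$, with $N\ge2$ and $\|x\|=1$. Put $a=\|y\|^2$ and $b=|x^Ty|$. A symmetric $M$ with singular values $M_k$ and $Mx=y$ exists if and only if*

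$$a\ge M_1M_2-(M_2-M_1)\,b,\tag{5a}$$

$$a\le M_{N-1}M_N+(M_N-M_{N-1})\,b,\tag{5b}$$

$$a\ge(M_k+M_{k+1})\,b-M_kM_{k+1}\qquad(1\le k<N).\tag{5c}$$

Inequality (5c) is a form of the Temple–Kato inequality [13]. The other two use signed sums of singular values, as in Thompson's work on the diagonal elements of symmetric matrices [14]. The mapping problem with minimal norm, rather than prescribed spectrum, was solved in [15].

*Proof.* Write $M=W^T\Delta W$, with $W$ unitary and $\Delta={\rm diag}(M_k)$. With $z=Wx$ and $p_k=|z_k|^2$ we have

$$a=\sum_kM_k^2p_k,\qquad b=\Big|\sum_kM_kz_k^2\Big|.\tag{6}$$

Conversely, suppose that a unit vector $z$ satisfies (6), and rephase it so that $z^T\Delta z=x^Ty$. The pairs $(x,\bar y)$ and $(z,\Delta\bar z)$ then have the same Gram matrix. A unitary $W$ therefore maps the first pair to the second, and $W^T\Delta Wx=y$. So it suffices to find the range of (6).

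For necessity, let a variable $t$ take the value $\pm M_j$ with probability $p_j$. Its mean square is $a$. We make three choices of signs.

- With only $M_1$ positive, $(t-M_1)(t+M_2)\ge0$ and the mean of $t$ is at most $b$. Averaging gives (5a).
- With only $M_N$ positive, $(t-M_N)(t+M_{N-1})\le0$ and the mean is again at most $b$. This gives (5b).
- With all signs positive, $(t-M_k)(t-M_{k+1})\ge0$ and the mean is at least $b$. This gives (5c).

For sufficiency, eliminate $b$ between (5a) and the first of (5c), and between (5b) and the last of (5c). This gives $M_1^2\le a\le M_N^2$. At fixed $a$ the weights $p$ form a convex set and the phases of $z$ are free, so the attainable $b$ form an interval. We show that it reaches both ends allowed by (5).

Choose $k$ with $M_k^2\le a\le M_{k+1}^2$. A real $z$ supported on $k$ and $k+1$ saturates (5c), which gives the upper end. For the lower end there are three cases.

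- If $a<M_1M_2$, a vector supported on 1 and 2, with $z_1$ real and $z_2$ imaginary, saturates (5a).
- If $a>M_{N-1}M_N$, the same construction on $N$ and $N-1$ saturates (5b).
- Otherwise $b=0$ is attained. Indeed, the phases can make the sum in (6) vanish whenever $2M_kp_k\le\sum_jM_jp_j$ for all $k$. These weights form a convex set. It contains $p\propto(M_2,M_1,0,\dots)$, which has $a=M_1M_2$, and $p\propto(\dots,0,M_N,M_{N-1})$, which has $a=M_{N-1}M_N$. ∎

*Proof of Result 1.* The first equation of (2) gives $\bar u_\alpha=d_\alpha x_\alpha/m$. The second then becomes

$$(M\bar x)_\alpha=-\kappa_\alpha x_\alpha\quad(\alpha\le3),\qquad (M\bar x)_\alpha=m\,x_\alpha\quad(\alpha>3).$$

Normalize $x$, and let $q_0$ be the total weight of its last $N-3$ components. The first three weights are $q_\alpha=(1-q_0)\,w_\alpha d_\alpha^{-2}/\langle1\rangle$. With $\kappa_0=-m$, the Lemma applies to $\bar x$ with

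$$a=\sum_{\alpha=0}^3q_\alpha\kappa_\alpha^2,\qquad b=\Big|\sum_{\alpha=0}^3q_\alpha\kappa_\alpha\Big|.$$

For $N=3$ we have $q_0=0$, and $\kappa_1,\kappa_2,\kappa_3$ are positive. Conditions (5) are then exactly (4).

For $N>3$, the weight $q_0\in[0,1)$ is free. The function

$$g(q_0)=a+(M_2-M_1)b-M_1M_2$$

is convex, and $g(1)=(m-M_1)(m+M_2)<0$. Hence (5a) can hold only if $g(0)\ge0$, which is (4a).

Conversely, if $g(0)\ge0$, then $g$ vanishes at some $q_0<1$. At that point $a\ge b^2$ implies $b\le M_1$. Thus $(b,a)$ lies on the segment from $(0,M_1M_2)$ to $(M_1,M_1^2)$. Both endpoints satisfy all of (5), so the whole segment does.

For the see-saw formula, the same proof applies with the term $-m$ omitted from every $\kappa$. ∎

We can now read off the largest possible mixing. Suppose that $\kappa_2<M_1<\kappa_3$. The coefficient of $w_\alpha$ in (4a) is

$$\frac{d_\alpha^2}{m^2}-\frac{(M_1+m)(M_2-m)}{d_\alpha^2}+{\rm const},$$

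which increases with $d_\alpha$. Therefore

$$\frac{1-w_3}{w_3}\le T\equiv\frac{d_2^2}{d_3^2}\,\frac{(\kappa_3-M_1)(\kappa_3+M_2)}{(M_1-\kappa_2)(M_2+\kappa_2)}.\tag{7}$$

Equality is attained with $w_1=0$, because $g(0)=0$ there and the other conditions follow as above. For $T\le1$, the exact maximum of $4w_2w_3$ is thus $4T/(1+T)^2$, for every $N$.

In (3), the product inequality for singular values [16] gives $m_2m_3\le d_2^2d_3^2/(M_1M_2)$. A light state with $m>d_2d_3/\sqrt{M_1M_2}$ is therefore automatically $\nu_3$.

## 4. Predictions for the mixing angles

The ansätze (1) involve two light masses at once. To test them we use the see-saw formula (3) from now on.

**Result 2.** *Let $s\ge\|S\|$, for example $s=1/M_1$. For any $N$, the flavour content of $\nu_3$ obeys*

$$\sum_\alpha w_\alpha\,\frac{m_2+m_3}{m_2+s\,d_\alpha^2}\le1.\tag{8}$$

*In particular, with $\sin^2\theta\equiv1-w_3$,*

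$$\sin^2\theta\le X\equiv\frac{(m_2+s\,d_2^2)(d_3^2-m_3/s)}{(m_2+m_3)(d_3^2-d_2^2)}.\tag{9}$$

*Proof.* Put $v=(m_2+sD^2)^{-1}u_3$ and $c=u_3^\dagger v>0$. The two forms of $m_\nu$ in (3) give

$$m_3c^2-m_2(\|v\|^2-c^2)\;\le\;{\rm Re}\,(v^\dagger m_\nu\bar v)\;\le\;s\|Dv\|^2.$$

Hence $(m_2+m_3)c^2\le v^\dagger(m_2+sD^2)v=c$, which is (8). The coefficients in (8) decrease with $\alpha$. Replacing the first by the second and solving for $1-w_3$ gives (9). ∎

For $N=3$ the same argument applies to $m_\nu^{-1}=D^{-1}S^{-1}D^{-1}$, since $\|S^{-1}\|=M_3$. It bounds the mixing of the lightest state:

$$1-|(u_1)_1|^2\le Y\equiv\frac{m_1}{m_1+m_2}\,\frac{(1+m_2M_3/d_2^2)\,\big(1-d_1^2/(m_1M_3)\big)}{1-d_1^2/d_2^2}.\tag{10}$$

ELN label their three heavy masses by family, as we do in the Abstract. To avoid a clash with our ordering, we call these masses $R_i$ here. Their spectrum is $m_i=d_i^2/R_i$, with $R_2\le R_1$ and $R_2\le R_3\le100R_2$, and with the running absorbed into the $d_i$. For this spectrum the answer is complete.

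**Corollary.** *With all nine masses fixed in this way, the possible values of $\sin^2\theta$ are exactly*

$$0\le\sin^2\theta\le X_0=\frac{2m_2}{m_2+m_3}\,\frac{1-R_2/R_3}{1-d_2^2/d_3^2}.\tag{11}$$

*Proof.* The upper bound is (9) with $s=1/R_2$. To attain a given $\theta$ in this range, decouple the first family with mass $m_1$. In the 23 block take

$$m'=O\,{\rm diag}(m_2e^{i\phi},m_3)\,O^T,$$

where $O$ is a rotation by $\theta$. Let $D'$ and $S'$ be the corresponding blocks of $D$ and $S$. Then $|\det S'|=1/(R_2R_3)$ for every $\phi$.

At $\phi=0$, the first diagonal element of $S'$ is at least $m_2/d_2^2=s$, so $\|S'\|\ge s$.

At $\phi=\pi$, the matrix $S'$ is real, with one eigenvalue of each sign. The negative one is at least $-s$, because $m'\ge-m_2\ge-sD'^2$. The positive one is at most $s$, because

$$\det(sD'^2-m')=s\,(m_2+m_3)(d_3^2-d_2^2)(X_0-\sin^2\theta)\ge0.$$

By continuity, $\|S'\|=1/R_2$ for some $\phi$. The determinant then fixes the other singular value to be $1/R_3$. ∎

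Thus the second ansatz in (1) can be realized by the see-saw only for $R_3\gtrsim2R_2$, and it is then within a factor of two of the largest possible $\theta^2$. Table I compares it with the maxima. Since zero mixing is also allowed, the null results [1,2] could not by themselves have excluded the ELN spectrum.

**Table I.** Values of $\sin^22\theta_{\mu\tau}$ at three of the benchmark points of [4], for $R_3=10R_2$, $R_1=R_2$ and $V_L=1$. The last two columns are 1.8 and 9.9 times the ansatz, up to corrections below 1%.

| $m_t$ (GeV) | Ansatz [4] | Maximum with all light masses fixed, Eq. (11) | Maximum with only $m_3$ fixed, Eq. (7) |
|---|---|---|---|
| 90 | $1.7\times10^{-3}$ | $3.1\times10^{-3}$ | $1.7\times10^{-2}$ |
| 130 | $5.6\times10^{-4}$ | $1.0\times10^{-3}$ | $5.5\times10^{-3}$ |
| 150 | $3.0\times10^{-4}$ | $5.4\times10^{-4}$ | $3.0\times10^{-3}$ |

The first ansatz in (1) fares worse. If $R_1\ge R_3$, Eq. (10) gives $Y=0$. Otherwise, since $R_3\le100R_2$, it gives $Y\lesssim101\,m_1/m_2$. With the ELN quark masses, $(m_1/m_2)^{1/2}\le d_1/d_2\simeq1/250$. Hence

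$$Y\lesssim0.41\,(m_1/m_2)^{1/2}.$$

No Majorana matrix in their range produces the assumed $\theta_{e\mu}$, which would need a contribution from $V_L$.

For arbitrary spectra we can find both ends of the range when the Dirac hierarchy is strong. Take $N=3$, and let $B$ be the 23 block of $S$. Hold $S$ fixed, with $S_{33}\ne0$ and $\det B\ne0$, and let $d_1/d_2$ and $d_2/d_3$ tend to zero. Then

$$\frac{m_3}{d_3^2}\to\delta_3=|S_{33}|,\qquad\frac{m_2}{d_2^2}\to\delta_2=\frac{|\det B|}{|S_{33}|},\qquad\frac{m_3}{m_2}\sin^2\theta\to\zeta=\frac{|S_{23}|^2}{\delta_2\delta_3}.$$

The first two limits follow from the norm of $m_\nu$ and the norm of its matrix of $2\times2$ minors, which are $m_3$ and $m_2m_3$. The third follows from $m_3u_3=DSD\bar u_3$, because $u_3$ tends to the third basis vector up to a phase. The determinant fixes $m_1$. The ELN ansatz is $\zeta=1$.

**Result 3.** *Let $s_k=1/M_k$, $P=\delta_2\delta_3$ and $\beta=\max(\sqrt P,\ s_3,\ P/s_2)$. The values $\delta_2,\delta_3,\zeta$ are attainable if and only if $\beta\le s_1$ and*

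$$\max\left\{0,\ \frac{(\delta_2-s_1)(s_1+\delta_3)}{s_1},\ \frac{(\beta-\delta_2)(\beta-\delta_3)}{\beta}\right\}\le\delta_2\,\zeta\le\frac{(s_1-\delta_3)(s_1+\delta_2)}{s_1}.\tag{12}$$

*Proof.* Let $\sigma_1\ge\sigma_2=P/\sigma_1$ be the singular values of $B$. Interlacing of singular values [16] requires $s_3\le\sigma_1\le s_1$ and $\sigma_2\le s_2$, that is, $\sigma_1\in[\beta,s_1]$.

Every symmetric $B$ with this property occurs. The numbers $\sigma_1,-\sigma_2$ interlace $s_1,s_3,-s_2$. By the converse of Cauchy's interlacing theorem [16], some real symmetric matrix with the latter eigenvalues has ${\rm diag}(\sigma_1,-\sigma_2)$ as its 23 block. A unitary congruence in the 23 plane turns this block into $B$.

Now apply the Lemma to the second column of $B$, for which $b=\delta_3$ and $a=\delta_3A$, with $A=\delta_3+\delta_2\zeta$. The conditions are

$$|A-\delta_2|\le\sigma_1-P/\sigma_1,\qquad A+\delta_2\ge\sigma_1+P/\sigma_1.$$

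Both right-hand sides increase with $\sigma_1$ for $\sigma_1\ge\sqrt P$, so the conditions confine $\sigma_1$ to an interval. This interval is not empty, because $(A+\delta_2)^2-(A-\delta_2)^2=4A\delta_2\ge4P$. It meets $[\beta,s_1]$ exactly when the first condition holds at $s_1$ and the second holds at $\beta$. Together with $\zeta\ge0$, this is (12). ∎

The upper end of (12) is the limit of (9). That bound is therefore asymptotically attained for every admissible spectrum. The lower end shows when the masses alone guarantee mixing.

Equation (12) also contains an effect absent for two families. If $m_i=d_i^2/R_i$ with $R_1<R_2\le R_3$, the maximum is

$$\zeta=(1+R_2/R_1)(1-R_1/R_3).$$

A light first-family singlet can thus raise the $\mu$–$\tau$ mixing far above the two-family value $2(1-R_2/R_3)$, without changing any light mass.

## 5. Constraints from two measured eigenstates

Oscillation data give the vectors $u_i$, once $V_L$ is specified, only up to the Majorana phases. For two states $i,j$ of nonzero mass, the optimization over these phases can be done in closed form. Define

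$$G^\pm_{kl}=u_k^\dagger D^{\pm2}u_l,\qquad K_i=\frac1{m_i}\sqrt{\frac{G^+_{ii}}{G^-_{ii}}},\qquad\cos\gamma_\pm=\frac{|G^\pm_{ij}|}{\sqrt{G^\pm_{ii}G^\pm_{jj}}},$$

with $0<\gamma_\pm\le\pi/2$. Define $\rho\ge1$ and $K_\pm$ by

$$\rho+\frac1\rho=\frac{K_i/K_j+K_j/K_i-2\cos\gamma_+\cos\gamma_-}{\sin\gamma_+\sin\gamma_-},\qquad K_\pm^2=K_iK_j\,\frac{\sin\gamma_+}{\sin\gamma_-}\,\rho^{\pm1}.\tag{13}$$

**Result 4.** *For all Majorana phases, $M_1\le K_-$. If $N=3$, then also $M_3\ge K_+$. For $N=3$, neither bound can be improved when the phases and the third light mass are left free.*

*Proof.* The two eigenvalue equations read $SE=F$, where

$$E=(D\bar u_i,\ D\bar u_j),\qquad F=(m_iD^{-1}u_i,\ m_jD^{-1}u_j).$$

Let $\lambda_-\le\lambda_+$ be the roots of $\det(E^\dagger E-\lambda F^\dagger F)=0$. They are the extreme values of $\|Ec\|^2/\|Fc\|^2$ over $c\in\mathbb C^2$. Hence $M_1^2\le\lambda_-$, and $M_3^2\ge\lambda_+$ if $N=3$.

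The sum and product of the roots show that $\lambda_\pm$ equal the $K_\pm^2$ of (13), with $\cos\gamma_+\cos\gamma_-$ multiplied by $\cos\chi$. Here $\chi$ is the relative phase of the off-diagonal elements of $E^\dagger E$ and $F^\dagger F$. Rephasing $u_j$ by $e^{i\phi}$ shifts $\chi$ by $2\phi$. Both bounds are weakest at $\chi=0$, which proves the inequalities.

For optimality, take $\chi=0$, and choose a unitary $Q$ whose first two columns span the range of $E$. The equation $SE=F$ fixes the first two columns of $Q^TSQ$, and this $3\times2$ matrix has norm $1/K_-$. Its upper $2\times2$ block is symmetric, because $E^TF={\rm diag}(m_i,m_j)$. Symmetry then fixes the first two rows.

Parrott's theorem [17] states that the missing corner of a $2\times2$ block matrix can be chosen so that the norm equals the larger of the norms of the known block row and block column. This gives a symmetric $S$ with $\|S\|=1/K_-$. If $S$ is singular, an arbitrarily small change of the third light mass makes it invertible and leaves the two given states unchanged. Exchanging $E$ and $F$ proves the statement for $M_3$. ∎

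For $N=3$ it follows that $M_3/M_1\ge\rho$. Since $1-\cos\gamma_+\cos\gamma_-\ge\sin\gamma_+\sin\gamma_-$, a heavy spectrum with $M_3/M_1\le h$ requires

$$\frac{|K_i-K_j|}{\sqrt{K_iK_j}}\le\Big(\sqrt h-\frac1{\sqrt h}\Big)\sqrt{\sin\gamma_+\sin\gamma_-}\tag{14}$$

for every pair of states.

As an illustration, take $V_L=1$ and keep the leading order in the Dirac hierarchy. With $k$ denoting the third state,

$$K_i\simeq\frac{d_1d_3|U_{\tau i}|}{m_i|U_{ei}|},\qquad\sin\gamma_+\sin\gamma_-\simeq\frac{d_1}{d_3}\,\frac{|U_{ek}U_{\tau k}|}{|U_{ei}U_{ej}U_{\tau i}U_{\tau j}|}.$$

We use $d_1/d_3=10^{-5}$, $h=100$, and the representative moduli $|U_{ei}|=(0.82,0.55,0.15)$ and $|U_{\tau i}|=(0.39,0.57,0.72)$. Then the values of $m_i|U_{ei}/U_{\tau i}|$ must agree to about 3% for the pair (1,2), and to about 10% for the pair (2,3).

Exact agreement is the sum rule of the texture $m_{ee}=m_{e\mu}=0$, whose connection with compact heavy spectra is known [8,9]. Equation (14) supplies a rigorous tolerance for it, valid for any $V_L$ and across all level crossings.

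## 6. The flipped see-saw

In flipped $SU(5)$ [18] the singlets are three $\nu^c$ and three $\phi$. In the model of [4] their mass matrix is

$$M=\begin{pmatrix}\lambda_9M_U^2/M_{nr}&\lambda_6M_U\\ \lambda_6^TM_U&\mu\end{pmatrix},$$

and $D$ contains the up-quark masses. Once the couplings are allowed to mix families, $M$ is an arbitrary complex symmetric $6\times6$ matrix. Result 1 with $N=6$ therefore applies to the full $9\times9$ problem, with no expansion in any mass ratio. A light state of given mass and flavour content is possible exactly when (4a) holds. The four heavier singlet masses play no role.

If $\lambda_9=0$, then $S=(\lambda_6^T)^{-1}\mu\,\lambda_6^{-1}/M_U^2$. Result 2 holds with

$$s=\frac{\mu_{\max}}{\lambda_{6,\min}^2M_U^2},$$

where the subscripts denote extreme singular values.

For example, take $1/s\ge10^{11}$ GeV, $d_2=0.4$ GeV, $m_2=8.7$ meV and $m_3=50$ meV. Equation (9) gives $X<0.18$, and $\theta<25^\circ$. The observed angle between $\nu_3$ and $\nu_\tau$ exceeds $41^\circ$ [3], so $\theta_L$ must exceed $16^\circ$. Such a rotation is available in flipped $SU(5)$, where the charged-lepton couplings are independent of those of the quarks.

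## 7. Summary

The mixing produced by a see-saw with given Dirac and Majorana masses can be determined without a texture assumption. The inequalities (4) characterize each light eigenstate exactly, for any number of singlets. The interval (11) replaces the ELN ansatz for $\theta_{\mu\tau}$, and (12) extends it to arbitrary spectra at strong Dirac hierarchy. The bound (10) shows that their $\theta_{e\mu}$ needs another source, and (13) turns two measured eigenstates into optimal limits on the heavy masses.

We have not characterized the whole mixing matrix jointly with all nine masses at finite hierarchy. Radiative corrections must also be added before a precise comparison with data.
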